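\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Extending representations by counting diagonal solutions]
{Extending $U(n)$ and $SU(n)$ Representations over Three-Manifolds
by Counting Diagonal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, connected, oriented three-manifold and $S$ a
connected surface in its boundary whose inclusion is a rational homology
equivalence. Cappell and Miller proved that unitary representations of
$\pi_1(S)$ extend to $\pi_1(M)$, by showing that a signed count of
extensions equals $\pm K^r$. Here $K$ is the order of $H^2(M,S;\Z)$, and
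$r=n$ for $U(n)$, $r=n-1$ for $SU(n)$. Their proof depends on the
cohomology ring of the unitary group, as does the shorter route through
the theorem of Gerstenhaber and Rothaus.

This paper makes the count directly, using only the Brouwer degree and
Sard's theorem. After a deformation, the equations to be solved have
$K^r$ diagonal solutions, all of one sign, and the other solutions come
in sets of $p$, where $p$ is any large prime.

The extension theorems are stated in \S 1 and earlier proofs are discussed
in \S 2. The numerical results are stated in \S 3, and \S 4 gives the
definitions. The proofs are in \S 5, and \S 6 carries them over to all
compact connected Lie groups.
\end{abstract}

\maketitle

\section{Extending representations from the boundary}

The problem considered here is whether a flat unitary bundle, given on
part of the boundary of a three-manifold, is the restriction of a flat
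bundle on the whole manifold. The following two answers are
Theorems 1.1 and 1.2 of Cappell and Miller \cite{CM}.

Throughout, $M$ is a compact, connected, oriented three-manifold and
$S\subset\partial M$ is a compact, connected subsurface containing the
base point. Until \S\ref{general}, $G$ is either $U(n)$, of rank $r=n$, or
$SU(n)$ with $n\ge2$, of rank $r=n-1$.

\begin{thm}\label{one}
Suppose that $\partial M$ is connected and that
$H_1(S;\Q)\to H_1(M;\Q)$ is an isomorphism. Then every representation
$\phi:\pi_1(S)\to G$ extends to a representation $\pi_1(M)\to G$. If
$\phi$ is irreducible, so is the extension.
\end{thm}

\begin{thm}\label{two}
Suppose that $\partial M$ has two components, that $S$ is one of them,
and that $H_1(S;\Q)\to H_1(M;\Q)$ is an isomorphism. Then $M$ is a
rational homology cobordism, that is, $H_*(M,S;\Q)=0$. Every
representation $\phi:\pi_1(S)\to G$ extends to a representation
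$\pi_1(M)\to G$. If $\phi$ is irreducible, so is the extension.
\end{thm}

Both theorems are proved below by one argument, which also gives the
computation of the numerical invariants in
\cite[Theorems 3.1 and 3.2]{CM}. The polynomial invariants of \cite{CM}
play no part in these results and are not discussed.

\section{Historical background on the degree of a word map}

Extending $\phi$ amounts to solving $k$ equations in $k$ unknowns in
$G$. The left sides of the equations define a map $f:G^k\to G^k$, and
the substance of the problem is to find its degree. For the power map
$x\mapsto x^d$, Hopf \cite{HopfRank} found the degree $d^r$ by counting
the $d$-th roots of a generic element of a maximal torus. These roots
commute with that element, so they all lie in the torus. With several
unknowns this reasoning is not available.

Gerstenhaber and Rothaus \cite{GR} obtained the general formula,
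Theorem \ref{degree} below, from Hopf's structure theorem
\cite{HopfAlg} for the cohomology ring of a compact Lie group. Cappell
and Miller follow the same method, using primitive exterior generators
of $H^*(U(n))$. Fr\o yshov \cite[\S 2]{Fr} indicates a second proof, which
combines Hopf's count of roots with the fact that $(g,h)\mapsto gh$ and
$(g,h)\mapsto hg$ agree on rational cohomology. The cohomology of unitary
groups also underlies later work on equations over groups, such as
\cite{KT} and the recent preprint \cite[\S 2]{OA}, where the primitive
generators are constructed from the Serre spectral sequence.

The passage from the degree formula to extension theorems is well known.
Gordon \cite{Go} applied \cite{GR} to relative presentations arising from
ribbon concordances. Daemi, Lidman, Vela-Vick and Wong
\cite[Proposition 1.15]{DLVW} extend representations over ribbon homology
cobordisms in this way, and Fr\o yshov's theorem on two-complexes with
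$b_2=0$ \cite{Fr} readily implies Theorem \ref{one}. This reduction,
followed by the proof in \cite{GR}, is the shortest earlier route to
Theorems \ref{one} and \ref{two} that I know. The reduction is kept here.
It makes unnecessary the Mayer--Vietoris calculations of \cite{CM}, the
splitting into irreducibles, and the removal of an arc joining two
boundary components.

The contribution of this paper is to remove the cohomology of $G$ from
the proof. Hopf's count in the torus turns out to give the right answer
for any number of unknowns, because the remaining solutions are permuted
freely by a group of large prime order. The structure theorem, primitive
classes, cup products and the K\"unneth formula are all dispensed with.
What replaces them is the fact that a diagonal matrix with distinct
entries commutes only with diagonal matrices.

The ingredients have precedents. The deformation of the constants is
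from \cite{GR}, and Step 1 of the proof is Hopf's Jacobian calculation
with Fox derivatives in place of a geometric series. Obtaining
congruences for degrees from free orbits is a classical device of
equivariant topology; see \cite[\S 8.4]{tD} and \cite{BMW}. Closest in
spirit is the computation by Daemi, Iida and Scaduto \cite[\S 8.2]{DIS}
of the Euler characteristic $|H_1(Y;\Z)|^{N-1}$ of $U(N)$ framed instanton
homology, to which only abelian representations contribute. I have not
found the present proof of the degree formula in the literature. No
result mentioned in this section is assumed in it.

\section{Results on numerical invariants and degrees}

Suppose that $\partial M$ is connected, that $S$ is a proper subsurface
with connected complement, and that $\chi(S)=\chi(M)$. In this setting
Cappell and Miller define an integer $\lambda_G(M,S)$, a signed count of
the extensions of an irreducible representation $\phi:\pi_1(S)\to G$.
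The definition, recalled in \S\ref{defs}, makes sense for every $\phi$.

\begin{thm}[{\cite[Theorems 3.1 and 3.2]{CM}}]\label{count}
In this setting:
\begin{enumerate}
\item If $\lambda_G(M,S)\ne0$, then $\phi$ extends to $\pi_1(M)$.
\item $\lambda_G(M,S)$ does not depend on $\phi$.
\item $\lambda_G(M,S)=0$ if $H_2(M;\Q)\neq0$ or if
$H_1(S;\Q)\to H_1(M;\Q)$ is not an isomorphism.
\item If that map is an isomorphism, then $H_2(M;\Q)=0$, the group
$H^2(M,S;\Z)$ has finite order $K$, and $|\lambda_G(M,S)|=K^r$.
\item $\lambda_G(-M,S)=(-1)^r\lambda_G(M,S)$.
\end{enumerate}
\end{thm}

All three theorems will be deduced from the following formula.

\begin{thm}[Gerstenhaber--Rothaus]\label{degree}
Let $w_1,\dots,w_k$ be words in $x_1^{\pm1},\dots,x_k^{\pm1}$ and constants
from $G$. Let $A$ be the matrix whose $(i,j)$ entry is the exponent sum
of $x_j$ in $w_i$. Then the map $f=(w_1,\dots,w_k):G^k\to G^k$ has degree
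$(\det A)^r$.
\end{thm}

Its proof uses two textbook facts.

\begin{itemize}
\item[(D)] For a smooth self-map of a closed, connected, oriented
manifold, the sum of the signs of the Jacobian over the preimage of a
regular value depends only on the homotopy class of the map. This sum is
the degree. In particular a map of non-zero degree is onto
\cite[\S 5]{Mi}.
\item[(S)] Sard's theorem with parameters: if $y$ is a regular value of a
smooth map $F:X\times B\to Y$ of manifolds without boundary, then $y$ is a
regular value of $F(\,\cdot\,,t)$ for almost every $t\in B$
\cite[Chapter 2, \S 3]{GP}.
\end{itemize}

\section{Presentations and the definition of the invariants}\label{defs}

A \emph{balanced presentation} of $(M,S)$ is an expression
\[
\pi_1(M)=\bigl(\pi_1(S)*\langle x_1,\dots,x_k\rangle\bigr)\big/
\langle\!\langle w_1,\dots,w_k\rangle\!\rangle ,
\]
compatible with the inclusion of $S$, having as many relations as new
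generators. Let $A$ be its matrix of exponent sums. Applying $\phi$ to
the letters from $\pi_1(S)$ turns the relators into a map
$f_\phi:G^k\to G^k$ as in Theorem \ref{degree}. The extensions of $\phi$
are exactly the points of $f_\phi^{-1}(1,\dots,1)$.

\begin{lemma}\label{pres}
If $S\ne\partial M$ and $\chi(S)=\chi(M)$, then $(M,S)$ has a balanced
presentation. For any such presentation the following are equivalent:
\begin{itemize}
\item[(a)] $H_1(S;\Q)\to H_1(M;\Q)$ is an isomorphism;
\item[(b)] $\det A\neq0$;
\item[(c)] $H_*(M,S;\Q)=0$.
\end{itemize}
When they hold, $|\det A|$ is the order of $H^2(M,S;\Z)$.
\end{lemma}

\begin{proof}
Triangulate $(M,S)$. Entering through a boundary triangle outside $S$,
collapse the tetrahedra one after another. Then contract edges to draw
every vertex into $S$. Thus, up to homotopy equivalence relative to $S$,
the manifold $M$ is obtained from $S$ by attaching one-cells and
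two-cells. Their numbers agree because $\chi(S)=\chi(M)$. This gives a
balanced presentation. It also shows that $H_*(M,S;\Q)$ lies in degrees
$1$ and $2$, with the same dimension in each.

In any balanced presentation, killing $\pi_1(S)$ and abelianizing shows
that $A$ is a presentation matrix for $H_1(M,S;\Z)$. Hence
(a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is clear. In
this case $H_1(M,S;\Z)$ has order $|\det A|$, and by universal
coefficients so does
$H^2(M,S;\Z)\cong\operatorname{Ext}(H_1(M,S;\Z),\Z)$.
\end{proof}

The invariant of \cite[\S 4]{CM} is defined from a splitting
$M=V_1\cup_\Sigma V_2$ into handlebodies. Here $V_1$ is a collar of $S$
with $a$ one-handles added, $V_2$ has genus $b$, and $\Sigma$ is a
connected surface whose fundamental group is free on
$\sigma_1,\dots,\sigma_k$. Since $\chi(M)=\chi(S)-a-b+k$, one has $a+b=k$.
So the pairs of representations $\rho_i:\pi_1(V_i)\to G$ with $\rho_1$
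extending $\phi$ form a copy of $G^k$. The map
\[
(\rho_1,\rho_2)\longmapsto
\bigl(\rho_1(\sigma_i)\rho_2(\sigma_i)^{-1}\bigr)_{i=1}^k
\]
is $f_\phi$ for the balanced presentation supplied by van Kampen's
theorem, and the definition reads
\begin{equation}\label{def}
\lambda_G(M,S)=\epsilon^{\dim G}\deg f_\phi .
\end{equation}
The sign $\epsilon=\pm1$ collects the orientation conventions of
\cite[\S 4]{CM}, which are taken over as part of the definition. It does
not involve $\phi$, and under those conventions it changes with the
orientation of $M$. The proof below applies to every choice of splitting.

\section{Proof of Theorems \ref{degree}, \ref{count}, \ref{one} and
\ref{two}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{degree}]
Since $G$ is connected, the constants can be moved along paths to the
identity. This changes neither $A$ nor the degree, so assume there are no
constants. Then $f$ commutes with simultaneous conjugation by $U(n)$. Let
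$T\subset G$ be the diagonal torus, and put $X=G^k$ and $D=T^k$. Identify
the tangent spaces of $X$ with its Lie algebra $\g^k$ by right translation.

\medskip
\noindent\textbf{Step 1: the diagonal solutions.}
\emph{There is $y\in D$ such that the solutions of $f(x)=y$ lying in $D$
are regular points of $f:X\to X$, and their signs add up to $(\det A)^r$.}

On $D\cong(\R^k/\Z^k)^r$ the map $f$ is multiplication by $A$ in each
factor. If $\det A=0$, then $f(D)\ne D$ and any $y\in D\setminus f(D)$
will do. Otherwise $f:D\to D$ is a covering with $|\det A|^r$ sheets, and
it remains to examine the Jacobian.

By the product rule, the $(i,j)$ block of $df_x$ is a sum of terms
$\pm\Ad(u)$, one for each letter $x_j^{\pm1}$ of $w_i$, where $u$ is the
value at $x$ of an initial segment of $w_i$. For $x\in D$ each such $u$ is
diagonal. So $\Ad(u)$ fixes the diagonal of a matrix in $\g$ and
multiplies its $(\mu,\nu)$ entry by $u_\mu/u_\nu$. A matrix in $\g$ is
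described by $r$ real diagonal coordinates and by its complex entries with
$\mu<\nu$. In these coordinates $df_x$ is the direct sum of $r$ copies of
$A$ and of complex $k\times k$ matrices $A_{\mu\nu}(x)$, with
$A_{\mu\nu}(1,\dots,1)=A$. Therefore
\[
\det df_x=(\det A)^r\prod_{\mu<\nu}|\det A_{\mu\nu}(x)|^2
\qquad(x\in D).
\]
This trigonometric polynomial on $D$ is non-zero at the identity. Its zero
set thus has measure zero in $D$, and so has the image of that set under
$f$. Take $y\in D$ outside this image. Then all $|\det A|^r$ diagonal
solutions are regular and have the sign of $(\det A)^r$.

\medskip
\noindent\textbf{Step 2: the other solutions.}
\emph{For every prime $p>n$, $\deg f\equiv(\det A)^r \pmod p$.}

Let $C$ be the group of order $p$ generated by
$\diag(\zeta,\zeta^2,\dots,\zeta^n)$, where $\zeta=e^{2\pi i/p}$. It acts
on $X$ and on $\g^k$ by conjugation, preserving orientation. Every
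element of $C$ other than the identity has distinct diagonal entries, so
$C$ fixes $D$ pointwise and acts freely on $X\setminus D$. If $y$ is a
regular value of $f$, the solutions outside $D$ therefore fall into orbits
of $p$ points of equal sign, and the congruence follows from Step 1 and
(D).

In general it is enough to make $y$ a regular value by a homotopy which
preserves $C$-equivariance and does not change $f$ near $D$. The set
$Z=f^{-1}(y)\setminus D$ is compact, since the diagonal solutions are
isolated. Given $z\in Z$ and $v\in\g^k$, choose a smooth function $\beta$
on $X$ which equals $1$ at $z$ and vanishes near $D$ and at the other
points of the orbit of $z$. Then
\[
s(x)=\sum_{c\in C}\beta(c^{-1}\cdot x)\;c\cdot v
\]
is an equivariant map $X\to\g^k$ which vanishes near $D$ and has $s(z)=v$.
By compactness, finitely many such maps $s_1,\dots,s_m$ span $\g^k$ at
every point of $Z$. For $t\in\R^m$ put
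\[
F(x,t)=\exp\bigl(t_1s_1(x)+\dots+t_ms_m(x)\bigr)\,f(x).
\]
Each $F(\,\cdot\,,t)$ is equivariant, homotopic to $f$, and equal to $f$
near $D$. Whenever $f(x)=y$, the map $F$ is a submersion at $(x,0)$: by
Step 1 if $x\in D$, and by the choice of the $s_i$ if $x\in Z$. As $X$ is
compact, $y$ is a regular value of $F$ on $X\times B$ for a small open ball
$B$ about $0$. By (S), it is a regular value of some $F(\,\cdot\,,t)$.
This proves the congruence.

\medskip
The integer $\deg f-(\det A)^r$ is thus divisible by every prime $p>n$, so
it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
A map of non-zero degree takes the value $(1,\dots,1)$, which gives (1).
Since $\dim G=r+n(n-1)$ has the parity of $r$, Theorem \ref{degree} turns
\eqref{def} into
\[
\lambda_G(M,S)=(\epsilon\det A)^r .
\]
This gives (2) and (5). Parts (3) and (4) follow from Lemma \ref{pres},
because condition (c) there implies $H_2(M;\Q)\cong H_2(S;\Q)=0$.
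\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
In both cases $H_1(\partial M;\Q)\to H_1(M;\Q)$ is onto. Poincar\'e duality
and the exact sequence of $(M,\partial M)$ then give
$b_2(M)=b_1(M,\partial M)=b_0(\partial M)-1$. Hence
\[
\chi(M)=b_0(\partial M)-b_1(S).
\]
If $S=\partial M$, the identity $\chi(\partial M)=2\chi(M)$ forces
$b_1(S)=0$. Then $S$ is a sphere, and the trivial representation extends
$\phi$.

Otherwise the right side is $\chi(S)$: it is $1-b_1(S)$ in
Theorem \ref{one}, where $S$ has boundary, and $2-b_1(S)$ in
Theorem \ref{two}, where $S$ is closed. By Lemma \ref{pres},
$H_*(M,S;\Q)=0$ and there is a balanced presentation with $\det A\ne0$. By
Theorem \ref{degree}, $f_\phi$ is onto, so $\phi$ extends. The image of an
extension contains the image of $\phi$, so irreducibility is inherited.
\end{proof}

\section{Other compact Lie groups}\label{general}

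Let $G$ be any compact connected Lie group of rank $r\ge1$, with maximal
torus $T$. Two standard facts \cite[Chapters IV and V]{BtD} replace the
matrix calculations. First, as a representation of $T$, the Lie algebra
$\g$ is the sum of $\mathfrak t$ and of complex lines on which $T$ acts by
non-trivial characters $\alpha$. Second, the Weyl group $N(T)/T$ is finite
and acts faithfully on $T$.

Step 1 holds with these lines in place of the entries above the diagonal.
For Step 2, choose a non-zero $\xi$ in the lattice
$\ker(\exp:\mathfrak t\to T)$ which is annihilated by no $d\alpha$ and
fixed by no non-trivial element of the Weyl group. This excludes only
finitely many proper subspaces. For a large prime $p$, the element
$c=\exp(\xi/p)$ has order $p$, satisfies $\alpha(c)\ne1$ for all $\alpha$,
and is moved by every non-trivial element of the Weyl group. Its
centralizer has identity component $T$, hence lies in $N(T)$, hence
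equals $T$. So $C=\langle c\rangle$ acts freely on $G^k\setminus T^k$, and
the rest of the proof is unchanged. Theorems \ref{degree}, \ref{one} and
\ref{two} therefore hold for $G$, and so does Theorem \ref{count} with
\eqref{def} as the definition.

\begin{thebibliography}{99}

\bibitem{BMW} Z. Balanov, M. Muzychuk and H. Wu, \emph{On some applications
of group representation theory to algebraic problems related to the
congruence principle for equivariant maps}, arXiv:1706.02756.

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of
Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{CM} S. E. Cappell and E. Y. Miller, \emph{$SU(n)$ and $U(n)$
representations of three-manifolds with boundary}, arXiv:1405.5588.

\bibitem{DIS} A. Daemi, N. Iida and C. Scaduto, \emph{Rank three
instantons, representations and sutures}, arXiv:2402.10448.

\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong,
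\emph{Ribbon homology cobordisms}, arXiv:1904.09721.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups and Representation
Theory}, Lecture Notes in Mathematics 766, Springer, 1979.

\bibitem{Fr} K. A. Fr\o yshov, \emph{On the existence of representations of
finitely presented groups in compact Lie groups}, arXiv:1304.0936.

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets
of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962),
1531--1533.

\bibitem{Go} C. McA. Gordon, \emph{Ribbon concordance of knots in the
3-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology},
Prentice-Hall, 1974.

\bibitem{HopfRank} H. Hopf, \emph{\"Uber den Rang geschlossener Liescher
Gruppen}, Comment. Math. Helv. 13 (1940), 119--143.

\bibitem{HopfAlg} H. Hopf, \emph{\"Uber die Topologie der
Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann. of Math. 42
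(1941), 22--52.

\bibitem{KT} A. Klyachko and A. Thom, \emph{New topological methods to
solve equations over groups}, arXiv:1509.01376.

\bibitem{Mi} J. Milnor, \emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, 1965.

\bibitem{OA} OpenAI, \emph{Nonsingular systems of equations over arbitrary
groups}, preprint, October 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
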